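# Lapse Gap and Curvature Regularization at Stationary Centers without Spherical Symmetry

Claude

*Autonomous unpublished manuscript*

## Abstract

A theory that aims to remove gravitational singularities needs a criterion for deciding when the center of a compact object is an ordinary point of spacetime. In pseudo-complex general relativity (pcGR), Weber, Hess and Zen Vasconcellos obtained bounded curvature for a static, spherically symmetric metric. Their hypotheses are a lapse gap, bounds on two derivatives of the lapse, and two conditions at the origin.

We prove a regularization theorem for stationary metrics that may rotate and need have no spatial symmetry. We assume only that the spatial metric is uniformly comparable to the Euclidean one near a point and that the effective source is bounded. Nothing is assumed about the behavior of the lapse or the rotation potential at that point, and the metric need not have a limit there. The lapse gap is then a consequence of the field equations, and the metric extends across the center. If $k$ derivatives of the source are bounded, the extension is of class $W^{k+2,p}$ for every finite $p$. This yields a necessary and sufficient condition for a smooth stationary center.

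In spherical symmetry, the result removes the power-law hypothesis from the all-orders regularity theorem of Antonelli and Sebastianutti. For the pcGR metric, the earlier sufficient conditions are also necessary, and the curvature bound can be made explicit.

## 1 Introduction

The best-known black-hole solutions of general relativity have divergent curvature in their interior. Many extensions of the theory seek to replace this region by a regular core. Regularity is usually checked by choosing a spherical metric, expanding its coefficients about the origin, and requiring the singular terms of the curvature to vanish.

Pseudo-complex general relativity [1] is one such extension. Weber, Hess and Zen Vasconcellos [2] recently studied the metric

$$
ds^2=A\,dt^2-B\,dr^2-r^2d\Omega^2,\qquad \frac1B=A-\frac{a_0^2}{A},
\tag{1}
$$

where $a_0$ is the dimensionless pseudo-complex scale. They showed that the Kretschmann scalar $K$ is bounded near $r=0$ under three conditions: a gap $A^2-a_0^2\ge\delta a_0^2$, bounded $A'$ and $A''$, and $B(0)=1$, $B'(0)=0$. They left open whether these conditions are necessary and whether the mechanism survives rotation or loss of symmetry.

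More is known for general static spherical metrics. Giacchini, de Paula Netto and Modesto [3] related the finiteness of higher-derivative invariants to the parity of $A$ and $B$. Antonelli and Sebastianutti [4] proved an all-orders criterion when each coefficient is a power of $r$ times a smooth function; see also [5] for algebraic invariants. Without spherical symmetry, Chruściel and Nguyen [6] removed singularities of stationary solutions whose metric is already Lipschitz continuous. Each of these results prescribes in advance how the lapse may behave at the center.

The question addressed here is whether the field equations themselves control that behavior. We show that they do whenever the spatial geometry is nondegenerate and the source is bounded. The main new step is a bound on the acceleration and vorticity of the stationary observers that holds up to the center.

Section 2 sets out the field equations. Section 3 states the theorem and explains the origin of the lapse gap. Section 4 treats spherical symmetry, Sec. 5 compares the result with earlier work, and Sec. 6 concludes. The detailed estimates are given in Appendices A and B.

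## 2 Stationary Geometry and Field Equations

### 2.1 Field equations

In the formulation of Ref. [2], each idempotent sector $g\pm f$ of the pseudo-complex metric satisfies an Einstein equation. The physical metric satisfies one with an effective source [2,7],

$$
R_{\mu\nu}-\tfrac12Rg_{\mu\nu}=\kappa\,\bigl(T^{\rm matter}_{\mu\nu}+T^{\rm pc}_{\mu\nu}\bigr).
\tag{2}
$$

Bounds on the total source and its covariant derivatives are equivalent to bounds on the Ricci tensor and its derivatives. We use no other property of the source. The results therefore apply to the physical metric, to either sector, and to any other theory written in the form (2).

Let $\mathbb B_R\subset\mathbb R^3$ be the ball $|x|<R$, and let $\mathbb B_R^*=\mathbb B_R\setminus\{0\}$. With a suitable unit of length, we consider on $\mathbb R\times\mathbb B_2^*$ the metric

$$
g=N^2(dt+\theta)^2-h .
\tag{3}
$$

The lapse $N=\sqrt{g_{tt}}>0$, the one-form $\theta$ and the Riemannian metric $h$ are independent of $t$ and smooth for $x\ne0$.

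The stationary observers have velocity $u=N^{-1}\partial_t$. For a spacetime tensor, $|\cdot|_u^2$ denotes the sum of the squares of its components in an orthonormal frame containing $u$.

### 2.2 Reduction to three dimensions

Spatial norms and operators refer to $h$ unless stated otherwise. Define

$$
\alpha=d\ln N,\qquad \beta=\tfrac12N*d\theta,\qquad e=|\alpha|^2+|\beta|^2,\qquad \gamma=N^2h .
\tag{4}
$$

Up to sign, $\alpha$ and $\beta$ are the acceleration and vorticity of $u$. In these variables the standard reduction along a timelike Killing field [8] reads

$$
\operatorname{div}\alpha=-|\alpha|^2-2|\beta|^2+\sigma,
\tag{5}
$$

$$
\operatorname{div}\beta=\langle\alpha,\beta\rangle,\qquad d\beta=-2\alpha\wedge\beta+J,
\tag{6}
$$

$$
\mathrm{Ric}_\gamma=2\alpha\otimes\alpha+2\beta\otimes\beta+Q .
\tag{7}
$$

Here $\sigma=\mathrm{Ric}_g(u,u)$ and $Q=\mathrm{Ric}_g|_{u^\perp}-\sigma h$. The two-form $J$ is, up to sign, the Hodge dual of the spatial part of $\mathrm{Ric}_g(u,\cdot)$. Thus $|\sigma|$, $|J|$ and $|Q|$ are bounded by numerical multiples of $|\mathrm{Ric}_g|_u$, with no factor of $N$.

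## 3 Curvature Regularization at a Stationary Center

### 3.1 Assumptions and main result

Our first assumption is that the spatial geometry is nondegenerate. For some constant $\lambda\ge1$, as quadratic forms,

$$
\lambda^{-1}\delta_{ij}\le h_{ij}\le\lambda\,\delta_{ij}.
\tag{H1}
$$

The second is that the source is bounded through order $k\ge0$:

$$
|\nabla^j\mathrm{Ric}_g|_u\le\mu,\qquad 0\le j\le k .
\tag{H2}
$$

The constants $\lambda$ and $\mu$ may be arbitrarily large. The conditions of Ref. [2] imply (H1), with $|x|=r$, and (H2) with $k=0$.

**Theorem.** *Let the metric (3) satisfy (H1) and (H2) on $\mathbb B_2^*$.*

*(a) Lapse gap. On $\mathbb B_{1/2}^*$ one has $|\alpha|+|\beta|\le C(\lambda,\mu)$. Hence $N$ has a finite limit $N_0>0$ at the center, and on that ball*

$$
e^{-C|x|}\le N(x)/N_0\le e^{C|x|}.
\tag{8}
$$

*(b) Extension. Near the center there are coordinates $t'=N_0t+\tau(x)$ and $z=z(x)$, smooth for $x\neq0$, with $z$ bi-Lipschitz and $z(0)=0$. In them $g$ extends across $z=0$ as a stationary Lorentzian metric of class $W^{k+2,p}$ for all $p<\infty$, and hence of class $C^{k+1}$. The Killing field is timelike at the center.*

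*(c) Curvature. The Riemann tensor belongs to $L^p$ for all $p<\infty$. If $k\geq1$, then $\nabla^j\mathrm{Riem}$ is continuous across the center for $j\le k-1$. Its norm is at most $C(\lambda,\mu,k)$ on a ball whose radius depends only on $\lambda$ and $\mu$.*

Throughout, $C$ denotes a constant that depends only on the constants in the hypotheses and may change from line to line.

### 3.2 Origin of the lapse gap

Let $\eta_\epsilon$ be a cutoff that vanishes for $|x|\le\epsilon$, equals one for $|x|\ge2\epsilon$, and satisfies $|d\eta_\epsilon|\le C/\epsilon$. By (H1),

$$
\int|d\eta_\epsilon|^2\le C\epsilon .
\tag{9}
$$

Multiply Eq. (5) by $\eta^2$, where $\eta$ has compact support in $\mathbb B_2^*$, and integrate by parts. Young's inequality gives

$$
\int\eta^2e\le4\int|d\eta|^2+2\mu\int\eta^2 .
$$

Take $\eta$ to be $\eta_\epsilon$ times a fixed outer cutoff, and let $\epsilon\to0$. With $E=1+e$, we obtain

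$$
\int_{\mathbb B_1^*}E\le C .
\tag{10}
$$

This still permits $|\alpha|\sim1/|x|$, and so a lapse that vanishes or diverges like a power. Such behavior is excluded by the remaining field equations. In Appendix A.2 we derive from Eqs. (5)–(7) the inequality

$$
\Delta E\ \ge\ \frac34\frac{|dE|^2}{E}-C\frac{|dE|}{E^{1/2}}-CE+\operatorname{div}V,
\qquad |V|\le CE^{1/2}.
\tag{11}
$$

No power of $N$ appears in it, and derivatives of the source enter only through a divergence.

Because $3/4>2/3$, Eq. (11) makes $E^{1/3}$ a subsolution of a linear elliptic equation. By Eq. (10), this function lies in $L^3$. In three dimensions that integrability is just enough to exclude a point singularity. Appendix A.3 proves this and concludes that $E$ is bounded. Then $\ln N$ is Lipschitz, which gives part (a).

After normalizing $N_0=1$, the metric $\gamma$ satisfies (H1) with a new constant. By Eq. (7) its Ricci tensor is bounded, and in three dimensions so is its Riemann tensor. Appendix B uses this to construct harmonic coordinates and prove parts (b) and (c).

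### 3.3 A necessary and sufficient condition

Call the center *smooth* if it can be added as a single timelike Killing orbit of a smooth stationary metric.

**Corollary 1.** *The center of the metric (3) is smooth if and only if, near the center, (H1) holds in some spatial chart and $|\nabla^j\mathrm{Ric}_g|_u$ is bounded for each $j$.*

Necessity follows by writing the extension in the form (3). Sufficiency follows from part (b), since the coordinates of Appendix B do not depend on $k$.

For static metrics ($\theta=0$), condition (H2) reduces to a bound on one scalar invariant. Time reflection makes every frame component of $\nabla^k\mathrm{Ric}_g$ with an odd number of time indices vanish. Therefore

$$
I_k\equiv\nabla_{\rho_1}\!\cdots\nabla_{\rho_k}R_{\mu\nu}\,\nabla^{\rho_1}\!\cdots\nabla^{\rho_k}R^{\mu\nu}
=(-1)^k|\nabla^k\mathrm{Ric}_g|_u^2 .
\tag{12}
$$

The vector $u$ is parallel along the static slices, and the coordinate rays have bounded length by (H1). Integration along these rays shows that a bound on $I_k$ also bounds all lower derivatives near the center.

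### 3.4 Role of the assumptions

Condition (H1) cannot be replaced by a lower bound on the lapse. The negative-mass Schwarzschild metric, with $A=1/B=1+2|M|/r$, is a singular vacuum solution with $N\geq1$.

Condition (H2) cannot be relaxed to allow a source of order $r^{-2}$. The spherical metric with $A=r$ and $B=7/4$ satisfies (H1) and has such a source, but its lapse vanishes at the center.

Finally, without spherical symmetry, $k=0$ does not give a pointwise curvature bound. Take

$$
g=e^{2U}dt^2-e^{-2U}dx^2,\qquad U=x_1x_2\ln|x| .
$$

Here $\gamma$ is flat, $dU$ is bounded, and $\Delta_\gamma U=5x_1x_2/|x|^2$. Equations (5)–(7) show that the Ricci tensor is bounded. However, the tidal component $\nabla_1\nabla_2N/N=\ln|x|+O(1)$ diverges, and so does $K$. The distinction between $k=0$ and $k\ge1$ in part (c) is therefore needed.

## 4 Spherically Symmetric Solutions

Consider $ds^2=A\,dt^2-B\,dr^2-r^2d\Omega^2$ with $AB>0$, and put $F=1/B$. The Kretschmann scalar is

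$$
K=4K_1^2+8K_2^2+8K_3^2+4K_4^2,
\tag{13}
$$

where

$$
K_1=F\Bigl(\frac{A''}{2A}-\frac{A'^2}{4A^2}\Bigr)+\frac{F'A'}{4A},\quad
K_2=\frac{FA'}{2rA},\quad K_3=-\frac{F'}{2r},\quad K_4=\frac{1-F}{r^2}.
$$

### 4.1 Regularity to all orders

Reference [4] assumes $A=r^m\tilde A$ and $B=r^n\tilde B$, with $\tilde A$ and $\tilde B$ smooth and nonzero at $r=0$. Its footnote 2 suggests that the criterion should also hold for rapidly increasing or decreasing functions. The theorem removes the assumption entirely, so that logarithmic and oscillatory behavior is covered as well.

**Corollary 2.** *Let $A$ and $B$ be smooth on $(0,r_0]$ with $AB>0$. The following are equivalent.*

1. *Every polynomial invariant of the curvature and its covariant derivatives is bounded as $r\to0$.*
2. *$K$ is bounded, and so is $I_k$ for infinitely many $k$.*
3. *$A$ and $B$ extend to smooth even functions of $r$, with $A(0)>0$ and $B(0)=1$.*

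The implication $1\Rightarrow2$ is immediate, and $3\Rightarrow1$ is proved in Sec. 3 of Ref. [4].

Assume 2. By Eq. (13), $K_4$ is bounded, so $B\to1$. Hence $A>0$ and (H1) holds near the origin. By Sec. 3.3, the center is smooth.

The radial lines realize the distance $s$ to the center, so the symmetry spheres are geodesic spheres. Restricting $N$ to a geodesic through the center shows that it is a smooth even function of $s$. In normal coordinates the area of the spheres is

$$
4\pi r^2=s^2\int_{S^2}\sqrt{\det h(sn)}\,d\Omega(n).
$$

The integral is smooth and even in $s$, and equals $4\pi$ at $s=0$. Thus $r(s)$ is smooth and odd, with $r'(0)=1$. Since $A=N^2$ and $B=(dr/ds)^{-2}$, statement 3 follows.

### 4.2 The pseudo-complex metric

In spherical symmetry, the familiar mass-function argument gives a pointwise bound already for $k=0$. Let $\varepsilon$, $p_r$ and $p_\perp$ be $\kappa$ times the effective density and pressures. Then

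$$
\varepsilon=2K_3+K_4,\qquad p_r=2K_2-K_4,\qquad p_\perp=K_1+K_2-K_3 .
\tag{14}
$$

Take the metric (1) with $A\in C^2(0,r_0]$ and $A>a_0$. Suppose that $A$ is bounded above and that $|\varepsilon|,|p_r|,|p_\perp|\le\mu_0$.

The first relation in (14) is $[r(1-F)]'=r^2\varepsilon$. Since $F$ is bounded, the integration constant vanishes and $|K_4|\le\mu_0/3$. It follows that $|K_2|,|K_3|\le2\mu_0/3$ and $|K_1|\le7\mu_0/3$. Hence

$$
K\le\tfrac{88}{3}\,\mu_0^2\qquad\text{on }(0,r_0].
\tag{15}
$$

This bound is set by the source and does not involve $a_0$.

Conversely, suppose that $K$ is bounded. Then the source is bounded, $F=1+O(r^2)$ and $F'=O(r)$. In particular $B(0)=1$ and $B'(0)=0$. Since $F=A-a_0^2/A$ is strictly increasing in $A$,

$$
A(0)=\tfrac12\Bigl(1+\sqrt{1+4a_0^2}\Bigr),\qquad A(0)^2-a_0^2=A(0)\ge1 .
\tag{16}
$$

(Reference [2] gives $1$ in place of $A(0)$ in the second relation; Eq. (1) requires $A(0)$.) The uniform gap therefore holds near the origin. The bounds on $K_2$ and $K_1$ then give $A'=O(r)$ and $A''=O(1)$.

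Thus, near the origin, the conditions of Ref. [2] are necessary as well as sufficient. They are equivalent to boundedness of $A$ and of the source.

## 5 Comparison with Earlier Regularity Results

The table lists what each result assumes about the metric at the singular set, in addition to any condition on curvature or sources.

| Result | Setting | Assumption on the metric |
|---|---|---|
| Weber, Hess, Zen Vasconcellos [2] | Metric (1) | Gap, two bounded derivatives, center conditions |
| T. Antonelli, Sebastianutti [4] | Static, spherical | Powers of $r$ times smooth functions |
| Chruściel, Nguyen [6] | Stationary, codimension $\ge2$ | Full metric Lipschitz |
| G. Antonelli, Székelyhidi [9] | Riemannian, possibly non-isolated singularities | Full metric uniformly Euclidean |
| This work | Stationary, one worldline | Spatial metric uniformly Euclidean; no bound on $N$ or $\theta$ |

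References [6] and [9] allow larger singular sets than we do. For a worldline, our theorem derives the Lipschitz continuity that Ref. [6] assumes. The Wick rotation of a static metric is uniformly Euclidean, as Ref. [9] requires, only once two-sided bounds on the lapse are known. For a rotating metric, reversing the sign of $N^2$ also changes the Ricci tensor by terms quadratic in the vorticity. Part (a) supplies both missing bounds.

Several tools in the proof come from earlier work. Bochner inequalities for the acceleration and vorticity were used by Anderson [10], Cortier and Minerbe [11], and Chen [12]. Their estimates apply on regions where the metric is already regular, and give no uniform bound on approach to a puncture. Refined Kato inequalities were applied to singular and asymptotic behavior by Bando, Kasue and Nakajima [13]. The scalar removal argument is of the type developed by Serrin [14].

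The removal of a Riemannian point singularity with bounded curvature goes back to Smith and Yang [15]; see also [9,13]. Appendices B.1–B.3 give a self-contained version of that step, using a radial gauge as in Uhlenbeck [16], and we claim no novelty for it. The final use of stationary harmonic coordinates follows Müller zum Hagen [17].

## 6 Conclusion

At a nondegenerate stationary center, a bounded source forces a lapse gap, bounded vorticity and an extension of the metric. One further bounded derivative of the source gives continuous curvature, and bounds at every order characterize smooth centers. Neither spherical symmetry nor an expansion about the origin is required.

For pcGR, this reduces regularization at such a center to a question about the effective source. We have not shown that the pseudo-complex structure makes that source bounded. For example, the power-law density of Ref. [7] is unbounded at $r=0$. Time-dependent centers and Kerr-type ring singularities also lie outside the theorem.

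## Appendix A: Acceleration and Vorticity Near the Center

### A.1 A Bochner inequality

Let $q$ be a smooth three-dimensional Riemannian metric, $b$ a smooth real one-form, and $D=\nabla-ib$. In this subsection all operations refer to $q$. For a complex one-form $\Phi$, let $S$ be the symmetric trace-free part of $D\Phi$, and set

$$
P_{ij}=(D^l\Phi_l)q_{ij}+D_i\Phi_j-D_j\Phi_i,\qquad W_i=2\operatorname{Re}(P_{ij}\bar\Phi^j),
$$

$$
Z=\operatorname{Re}\bigl[(\mathrm{Ric}_{ij}-i(db)_{ij})\Phi^i\bar\Phi^j\bigr].
$$

Commuting derivatives gives

$$
D^iD_i\Phi_j=D^iP_{ij}+(\mathrm{Ric}_{ij}-i(db)_{ij})\Phi^i,
$$

and hence

$$
\Delta|\Phi|^2=2|D\Phi|^2-2\operatorname{Re}\langle P,D\Phi\rangle+2Z+\operatorname{div}W .
$$

The tensor $D\Phi-S$ consists of one third of the trace part of $P$ and one half of its antisymmetric part. Thus $|D\Phi-S|\le|P|$. Since $P$ is orthogonal to $S$,

$$
\Delta|\Phi|^2\ge2|S|^2-2|P|^2+2Z+\operatorname{div}W .
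\tag{A.1}
$$

For a real trace-free symmetric $3\times3$ matrix, each squared eigenvalue is at most $2/3$ of the squared norm. Applying this to the real and imaginary parts of $S$ gives

$$
\bigl|d|\Phi|^2\bigr|\le2|\Phi|\bigl(\sqrt{2/3}\,|S|+|P|\bigr).
\tag{A.2}
$$

The weak form of (A.1) contains only first derivatives of $\Phi$. By approximation, both inequalities hold for locally Lipschitz $\Phi$.

### A.2 Derivation of Eq. (11)

Take $q=\gamma$, $b=2\beta$ and $\Phi=\alpha+i\beta$. Unlabeled norms and operators now refer to $h$ again. For a one-form $\xi$,

$$
\operatorname{div}_\gamma\xi=N^{-2}\bigl(\operatorname{div}\xi+\langle\alpha,\xi\rangle\bigr),\qquad
N^4\operatorname{div}_\gamma(N^{-2}\xi)=\operatorname{div}\xi-\langle\alpha,\xi\rangle .
\tag{A.3}
$$

Equations (5) and (6) give $\gamma^{ij}D_i\Phi_j=N^{-2}\sigma$ and $D_i\Phi_j-D_j\Phi_i=iJ_{ij}$. Therefore $P=\sigma h+iJ$, and $|P|\le C$. It follows that $W=N^{-2}V$ with $|V|\le Ce^{1/2}$.

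Equations (6) and (7) give

$$
\begin{aligned}
N^4Z&=\mathrm{Ric}_\gamma(\alpha,\alpha)+\mathrm{Ric}_\gamma(\beta,\beta)-4\,d\beta(\alpha,\beta)\\
&=2e^2+4\bigl(|\alpha|^2|\beta|^2-\langle\alpha,\beta\rangle^2\bigr)+Q(\alpha,\alpha)+Q(\beta,\beta)-4J(\alpha,\beta)\\
&\ge2e^2-Ce .
\end{aligned}
\tag{A.4}
$$

Next, $|\Phi|_\gamma^2=N^{-2}e$, so $d|\Phi|^2_\gamma=N^{-2}X$ with $X=de-2e\alpha$. By (A.3) and (5),

$$
N^4\Delta_\gamma|\Phi|_\gamma^2=\Delta e-3\langle\alpha,de\rangle+4e^2-2\sigma e .
\tag{A.5}
$$

Multiply (A.1) by $N^4$ and insert (A.3)–(A.5). The terms $4e^2$ on the two sides cancel. Since $|\langle\alpha,V\rangle|\le Ce$, we obtain

$$
\Delta E\ge3\langle\alpha,dE\rangle+2|S|^2-CE+\operatorname{div}V .
\tag{A.6}
$$

The powers of $N$ also cancel in (A.2), which becomes $|X|\le2e^{1/2}(\sqrt{2/3}\,|S|+C)$. Consequently,

$$
2|S|^2\ge\frac34\frac{|X|^2}{E}-C\frac{|X|}{E^{1/2}} .
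\tag{A.7}
$$

Expanding $|X|^2$ shows that its cross term absorbs the drift in (A.6):

$$
\frac34\frac{|X|^2}{E}+3\langle\alpha,dE\rangle
=\frac34\frac{|dE|^2}{E}+\frac{3\langle\alpha,dE\rangle}{E}+\frac{3e^2|\alpha|^2}{E}.
$$

The last term is nonnegative. Moreover $|\alpha|\le E^{1/2}$ and $|X|/E^{1/2}\le|dE|/E^{1/2}+2E$. Substitution into (A.6) gives Eq. (11).

### A.3 Removal of the singularity

**Lemma.** *Let a smooth metric on $\mathbb B_1^*$ satisfy (H1). Let $E\ge1$ be locally Lipschitz and satisfy (10) and, weakly, (11), with constant $L$ in place of $C$. Then $E\le C(\lambda,L)$ on $\mathbb B_{1/2}^*$.*

*Proof.* Put $v=E^{1/3}$, $Y=\frac13E^{-2/3}V$ and $\omega=|dE|/E^{1/2}$. Then $|Y|\le L/3$ and $\|v\|_{L^3}\le C$. The chain rule gives, weakly on $\mathbb B_1^*$,

$$
\Delta v-\operatorname{div}Y\ge\tfrac13E^{-2/3}\Bigl(\tfrac1{12}\omega^2-\tfrac53L\omega-LE\Bigr)\ge-C_1v .
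$$

On the full ball, $\Delta$ is a uniformly elliptic divergence-form operator with bounded coefficients. Solve

$$
\Delta v_0=\operatorname{div}Y-C_1v,\qquad v_0\in W^{1,2}_0(\mathbb B_1).
$$

Since $Y\in L^\infty$ and $v\in L^3$, one has $|v_0|\le C$ [18, Theorems 8.3 and 8.16].

The difference $v-v_0$ is subharmonic on $\mathbb B_1^*$ and bounded in $L^3$. The local maximum estimate [18, Theorem 8.17] gives $v-v_0\le C_2$ for $1/2\le|x|\le3/4$. Hence $\zeta=(v-v_0-C_2)_+$ is a nonnegative subharmonic function on $\mathbb B_{3/4}^*$. It lies in $L^3$ and vanishes for $|x|\ge1/2$.

The Caccioppoli and Hölder inequalities give

$$
\int_{\epsilon<|x|<2\epsilon}|d\zeta|^2\le\frac C{\epsilon^2}\int_{\mathbb B_{4\epsilon}}\zeta^2\le\frac C\epsilon\,\|\zeta\|_{L^3(\mathbb B_{4\epsilon})}^2 .
$$

For $m>0$, test the inequality $\Delta\zeta\ge0$ with $\eta_\epsilon\min(\zeta,m)$. Using (9), we find

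$$
\int_{\{\zeta<m\}}\eta_\epsilon|d\zeta|^2\le m\int|d\zeta||d\eta_\epsilon|\le Cm\,\|\zeta\|_{L^3(\mathbb B_{4\epsilon})}.
$$

The right side tends to zero with $\epsilon$. Since $m$ is arbitrary, $d\zeta=0$, and so $\zeta=0$. Therefore $v\le C_2+\sup|v_0|$. ∎

Together with Eqs. (10) and (11), the lemma proves part (a).

## Appendix B: Extension of the Metric Across the Center

Rescale $t$ so that $N_0=1$. This leaves $h$, $\alpha$ and $\beta$ unchanged. By Sec. 3.2, $\gamma$ is uniformly Euclidean and has bounded curvature on $\mathbb B^*_{1/2}$. In this appendix, spatial norms and operators refer to $\gamma$.

### B.1 An almost parallel frame

Let $c(s,\nu)$ be a family of curves, and let the unit vector $n$ be parallel in $s$. Then $\nabla_s\nabla_\nu n=R(\partial_sc,\partial_\nu c)n$, so

$$
|\nabla_\nu n|(s_1)\le|\nabla_\nu n|(s_0)+C\int_{s_0}^{s_1}|\partial_sc||\partial_\nu c|\,ds .
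\tag{B.1}
$$

On the sphere $|x|=\epsilon$, transport an orthonormal frame from each pole along the meridians through an angle $2\pi/3$. By (B.1), both frames have tangential covariant derivative at most $C\epsilon$.

Choose them to agree at one point of the equator. On the overlap they then differ by a rotation $G$ with $|dG|\le C\epsilon$ and $|G-1|\le C\epsilon^2$. Interpolate using $\exp(\chi\ln G)$, where the cutoff $\chi$ satisfies $|d\chi|\le C/\epsilon$. This gives a frame on the whole sphere with tangential derivative at most $C\epsilon$.

Transport this frame outward along the coordinate rays. By (B.1), its covariant derivative is at most $C(\epsilon^2+|x|^2)/|x|\le C|x|$. Let $\epsilon\to0$ and apply the Arzelà–Ascoli theorem. We obtain a locally Lipschitz orthonormal coframe $\vartheta^a$ on $\mathbb B^*_{1/2}$ with

$$
|\nabla\vartheta^a|\le C|x| .
\tag{B.2}
$$

Define $y^a(x)=\int_0^1\vartheta^a_i(sx)\,x^i\,ds$. Apply the homotopy formula on $s\in[s_0,1]$ and let $s_0\to0$. The boundary term at $s_0$ is $O(s_0)$, so $y^a$ is Lipschitz and

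$$
|dy^a-\vartheta^a|\le C|x|^2 .
\tag{B.3}
$$

### B.2 Harmonic coordinates

For small $\rho$, solve $\Delta z^a=0$ weakly in $\mathbb B_\rho$ with $\phi=z^a-y^a\in W_0^{1,2}$. Then

$$
\int|d\phi|^2=-\int\langle dy^a-\vartheta^a,d\phi\rangle+\int\phi\operatorname{div}\vartheta^a .
$$

Equations (B.2) and (B.3) and the Poincaré inequality give $\|dz^a-\vartheta^a\|_{L^2(\mathbb B_\rho)}\le C\rho^{7/2}$.

Apply Appendix A.1 in the coordinates $x/\rho$, with

$$
q=\rho^{-2}\gamma,\qquad b=0,\qquad \Phi=\rho^{-3}(dz^a-\vartheta^a).
$$

The form $dz^a$ is closed and divergence-free, so only $\vartheta^a$ contributes to $P$. Hence $\|\Phi\|_{L^2(q)}$, $|P|_q$ and $|\mathrm{Ric}_q|_q$ are bounded independently of $\rho$. By (A.1) and (A.2), the function $1+|\Phi|_q^2$ satisfies the hypotheses of the lemma. Therefore

$$
|dz^a-\vartheta^a|\le C\rho^2\qquad\text{on }\mathbb B^*_{\rho/2}.
$$

Fix $\rho$ small and put $R=\rho/2$. The map $z$ is then a smooth local diffeomorphism on $\mathbb B_R^*$ that changes Euclidean lengths by at most a factor $L\ge1$. It extends continuously to the origin, and we normalize $z(0)=0$.

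It remains to prove injectivity. Put $\ell=R/(8L)$, and choose $x_0\in\mathbb B^*_{\ell/(4L)}$ with $z(x_0)\ne0$. Every path in $\mathbb R^3\setminus\{0\}$ that starts at $z(x_0)$ and has length below $2\ell$ lifts to a path from $x_0$. Indeed, the lift is too short to reach $|x|=R/2$, and it cannot tend to the origin because $z(0)=0$.

Each point of $\mathbb B_\ell^*$ is reached by such a path, made of a shortest great-circle arc followed by a radial segment. The arc is unique except in the antipodal direction. There the arcs form a connected family, and their lifts have a common endpoint because the fibers of $z$ are discrete.

We thus obtain a continuous map $w$ on $\mathbb B_\ell^*$ with $z\circ w=\mathrm{id}$. It is $L$-Lipschitz and extends to $\mathbb B_\ell$. The set of $x\in\mathbb B^*_{\ell/(4L)}$ with $w(z(x))=x$ contains $x_0$ and is closed. It is open because $z$ is locally injective, so it is the whole punctured ball. Hence $w(0)=0$, and $z$ is a bi-Lipschitz chart onto a neighborhood of the origin.

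### B.3 First derivatives of the spatial metric

We now work in the coordinates $z$. The bounded one-form $\Psi=dz^a$ satisfies $\nabla^i\nabla_i\Psi=\mathrm{Ric}_\gamma(\Psi)$. Hence $\Delta|\Psi|^2\ge2|\nabla\Psi|^2-C$. Testing with a squared cutoff and using (9) gives $\nabla\Psi\in L^2$.

The components $p^{ab}=\langle\Psi,\vartheta^b\rangle$ therefore belong to $W^{1,2}$. They satisfy

$$
\Delta p^{ab}=\operatorname{div}\langle\Psi,\nabla\vartheta^b\rangle+\langle\nabla\Psi,\nabla\vartheta^b\rangle+\mathrm{Ric}_\gamma(\Psi,\vartheta^b).
\tag{B.4}
$$

By (9), this holds weakly across the origin. The right side is the divergence of a bounded field plus an $L^2$ function. Thus $p^{ab}$ is Hölder continuous [18, Theorem 8.24], and so is $\gamma^{ac}=\sum_bp^{ab}p^{cb}$.

For a uniformly elliptic equation $\partial_i(a^{ij}\partial_jv)=\partial_iH^i$ with Hölder coefficients and $p\ge2$, $H\in L^p$ implies $dv\in L^p_{\rm loc}$ [19, Ch. 7]. An $L^2$ function is locally the divergence of an $L^6$ field. Equation (B.4) thus gives $dp^{ab}\in L^6$, and hence $\nabla\Psi\in L^6$.

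An $L^6$ function is locally the divergence of a bounded field. A second application therefore gives $\gamma_{ab}\in W^{1,p}$ for all finite $p$.

### B.4 The spacetime metric

By part (a), $N$ is Lipschitz and $d\theta$ is bounded. The cutoff $\eta_\epsilon$ shows that this two-form is closed across the origin. The $L^p$ Poincaré lemma on a ball [20] provides $\theta_1$, belonging to $W^{1,p}$ for all finite $p$, with $d\theta_1=d\theta$.

In harmonic coordinates $\Delta=\gamma^{ab}\partial_a\partial_b$. Solve $\Delta\psi=\operatorname{div}\theta_1$ with $\psi\in W^{2,p}$ [18, Theorem 9.15], and put $\theta'=\theta_1-d\psi$. Then $\theta'\in W^{1,p}$ and $\operatorname{div}\theta'=0$.

The punctured ball is simply connected, so $\theta-\theta'=d\tau$. The function $\tau$ is smooth there because $\Delta\tau=\operatorname{div}\theta$. With $t'=t+\tau$,

$$
g=N^2(dt'+\theta')^2-N^{-2}\gamma .
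$$

This metric is Lorentzian and of class $W^{1,p}$ across $z=0$, and $\partial_{t'}$ is timelike.

The conditions $\Delta z^a=0$ and $\operatorname{div}\theta'=0$ say that $\Box_gz^a=\Box_gt'=0$. The expression for the Ricci tensor in wave coordinates then gives, component by component,

$$
\Delta g_{\mu\nu}=2N^{-2}R_{\mu\nu}+\mathcal Q_{\mu\nu}(g,\partial g),
\tag{B.5}
$$

where $\mathcal Q$ is quadratic in $\partial g$, with coefficients smooth in $g$.

By (H2), the right side belongs to every $L^p$ with $p<\infty$. By (9), the equation holds weakly across the origin. Multiply $g_{\mu\nu}$ by a cutoff and compare it with the strong solution of the resulting Dirichlet problem. Uniqueness of weak solutions gives $g\in W^{2,p}_{\rm loc}$.

Suppose now that $g\in W_{\rm loc}^{j+2,p}$ for all finite $p$, with $j<k$. Express the covariant derivatives in (H2) through partial derivatives and Christoffel symbols. This shows that the partial derivatives of $R_{\mu\nu}$ through order $j+1$ lie in every such $L^p$ on a punctured ball. A point is removable for these Sobolev spaces in three dimensions, so the right side of (B.5) belongs to $W_{\rm loc}^{j+1,p}$. Interior regularity [18, Theorem 9.19] gives $g\in W_{\rm loc}^{j+3,p}$. Induction proves part (b).

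Every radius chosen above depends only on $\lambda$ and $\mu$, and every estimate only on $\lambda$, $\mu$, $k$ and $p$. The Sobolev embedding $W^{k+2,p}\subset C^{k+1}$ for $p>3$ then gives part (c). ∎
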